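\documentclass[a4paper]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\nat}{\mathbb{N}}
\newcommand{\tuple}[1]{\langle #1\rangle}
\newcommand{\game}{\mathcal{G}}
\newcommand{\Bf}{\mathcal{B}_f}
\newcommand{\Pre}{\mathit{Pre}}
\newcommand{\Win}{\mathcal{W}}
\newcommand{\Pareto}{\mathtt{Pareto}}
\newcommand{\Safe}{\mathtt{Safe}}
\newcommand{\Parity}{\mathtt{Parity}}
\newcommand{\Thin}{\mathtt{Thin}}
\newcommand{\qtop}{\mathsf{top}}
\newcommand{\qmul}{\mathsf{mul}}
\newcommand{\qback}{\mathsf{back}}
\newcommand{\qout}{\mathsf{out}}
\newcommand{\qdbl}{\mathsf{dbl}}
\newcommand{\qinit}{\mathsf{init}}
\newcommand{\sem}[1]{[\![#1]\!]}
\newcommand{\cl}{\mathrm{cl}}
\newcommand{\fotwo}{\mathrm{FO}^2(<,+1,\sim)}

\title{Parity Games on Branching Vector Addition Systems Are Undecidable}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}

\begin{document}
\maketitle

\begin{abstract}
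We study parity games on integer vectors in which one player may also
\emph{split} the current vector into two parts, and the opponent picks the part
on which the play goes on. These games contain two established models:
multidimensional energy parity games, and branching vector addition systems
with states ({\sc bvass}) running on infinite trees. The former are decidable,
and so, by a recent result, is reachability for the latter.
Our main result is that no algorithm decides whether a {\sc bvass} has, from
some initial vector, a run all of whose branches are infinite. Three counters
and a single split rule suffice. Hence B\"uchi and co-B\"uchi emptiness of
{\sc bvass} are undecidable, and the Pareto frontier of the minimal initial
credit is not computable. When the initial vector is given, the existence of
such a run is Ackermann-complete. In contrast, the Pareto frontier is computable
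for every parity objective if runs have to be thin, and in dimension one.
The main result also implies the undecidability of two-variable logic on infinite
data trees, and of multiplicative linear logic with fixed points, with or without
weakening.
\end{abstract}

\section{Introduction}

A vector addition system with states ({\sc vass}) is a finite automaton with
nonnegative counters that can be incremented and decremented, but not tested for
zero. There are two standard ways to let its computations branch. In an
\emph{alternating} {\sc vass}, each branch receives a copy of the counters. In a
\emph{branching} {\sc vass} ({\sc bvass}), the counters are split between the
branches. Both models can be read as games: Player~0 builds the computation and
must keep the counters nonnegative, while Player~1 chooses the branch to inspect.

Two basic questions arise for either model. The \emph{reachability problem}
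asks for a finite computation tree with prescribed configurations at its leaves.
The \emph{parity problem} asks for an infinite tree in which every branch
satisfies a parity condition. The second question is the one behind liveness
verification and controller synthesis. Three of the four combinations are
understood, and we settle the fourth.

\begin{center}
\begin{tabular}{l|l|l}
 & \ reachability\ & \ parity\\ \hline
counters are copied\ & \ undecidable \cite{LMSS92}\ & \ decidable \cite{AMSS13}\\
counters are split\ & \ decidable \cite{BLS26}\ & \ \textbf{undecidable} (this paper)
\end{tabular}
\end{center}

\paragraph{Previous Work.}
Abdulla, Mayr, Sangnier and Sproston \cite{AMSS13} showed that alternating
{\sc vass} with parity conditions, which they call single-sided {\sc vass} games,
are inter-reducible with multidimensional energy parity games. They also showed
how to compute the \emph{Pareto frontier}, that is, the minimal vectors from which
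Player~0 wins. Their algorithm rests on the \emph{unknown initial credit problem},
which asks whether some vector is winning and is coNP-complete
\cite{CDHR10,CRR12}. The \emph{fixed initial credit problem} was later shown to be
2EXPTIME-complete \cite{CS14,JLS15,CJLS17}. Extensions of energy games to
pushdown and other storage mechanisms are studied in \cite{AAHMKT14,SZ26}.

Branching {\sc vass} \cite{VG05,dGGS04} have been studied on finite trees.
They capture provability in multiplicative exponential linear logic (MELL)
\cite{dGGS04}, and they are closely tied to two-variable logic on data trees
\cite{BMSS09,JSD16}. Lazi\'c and Schmitz \cite{LS15} proved that the problem of
covering target configurations at all leaves is Tower-complete, with or without
alternation. Exact reachability was open for three decades until Bizi\`ere,
Leroux and Sutre proved it decidable \cite{BLS26}.

We are not aware of a decidability or undecidability result for B\"uchi
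conditions on {\sc bvass}. For ordinary {\sc vass}, linear-time model checking
only needs a path that covers its own starting configuration, and it takes
exponential space \cite{Hab97}. The corresponding witness for a {\sc bvass} is a
tree in which many leaves have to cover the same ancestor. Such a tree is not
described by a reachability query.

\paragraph{Our Contribution.}
Our main result is that the unknown initial credit problem for {\sc bvass} is
undecidable, even when Player~0 only has to keep playing forever. It holds with
three counters, one split rule and no alternation. Consequently, B\"uchi and
co-B\"uchi emptiness are undecidable from the zero vector, and the Pareto frontier
is not computable.

We then determine what remains decidable. If the credit is fixed and Player~0 only
has to keep playing, the problem is Ackermann-complete. So the order of difficulty
of the two credit problems is the reverse of that in energy games. If every play
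may enter the second part of a split only finitely often, the Pareto frontier is
computable for all parity conditions. This extends both the main theorem of
\cite{AMSS13} and the decidability of the covering problem of \cite{LS15}.
The frontier is also computable in dimension one.

We apply the main result to two logics. The two-variable logic $\fotwo$ is decidable
on infinite data words \cite{BDMSS11}, and we show that it is undecidable on
infinite data trees. Linear logic with fixed points was known to be undecidable in
the presence of additive connectives \cite{DDS22}. We show that its purely
multiplicative fragment is undecidable too, and that weakening does not help.
In contrast, MELL \cite{dGGS04,BLS26} and full linear logic with weakening
\cite{Kop01} are decidable.

The proof gives the counters weights that depend on the control state.
Lowering the weight of a counter decreases the weighted sum unless that counter is
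zero. A split allows us to double the weights again, because Player~1 can choose
the poorer part. Along an infinite play the weighted sum is then eventually
constant, and from that point on all zero tests are exact.

Several ingredients have precedents. Restarting a bounded simulation until it
becomes faithful is the standard argument for lossy counter machines \cite{May03}.
Splits are used to force equal shares on finite trees in \cite{LS15}. Loops whose
complete execution is enforced by a numerical invariant appear in \cite{CLLLM21}.
What is new is a weighted sum that is regenerated by splitting, and that does the
work of resets in a model without them.

\section{Branching Integer Games}\label{sec:games}

\paragraph{Model.}
A \emph{branching integer game} of dimension $d$ is a tuple
$\game=\tuple{Q,T,S,\kappa}$. The finite set $Q$ of \emph{states} is partitioned
into $Q_0$ and $Q_1$, owned by Player~0 and Player~1. The finite set
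$T\subseteq Q\times\mathbb{Z}^d\times Q$ contains the \emph{transitions}, the set
$S\subseteq Q_0\times Q\times Q$ contains the \emph{splits}, and
$\kappa:Q\to\{0,\dots,k\}$ is a \emph{coloring}. Every state of $Q_1$ has an
outgoing transition, and all its outgoing transitions have update $0$.
If $Q_1=\emptyset$ then $\game$ is a {\sc bvass}. If $S=\emptyset$ then $\game$ is
a single-sided {\sc vass} game.

\paragraph{Semantics.}
A \emph{configuration} is a pair $\tuple{q,v}\in Q\times\nat^d$. In a round from
$\tuple{q,v}$, the owner of $q$ makes one of the following moves.
\begin{itemize}
\item Choose a transition $\tuple{q,u,q'}$ with $v+u\ge0$. The next configuration
is $\tuple{q',v+u}$.
\item Choose a split $\tuple{q,q_1,q_2}$ and vectors $v_1,v_2\in\nat^d$ with
$v_1+v_2=v$. Player~1 then goes either \emph{left}, to $\tuple{q_1,v_1}$, or
\emph{right}, to $\tuple{q_2,v_2}$.
\end{itemize}
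A \emph{play} is a maximal sequence of rounds. It is finite only if Player~0 has no
move in its last configuration.

\paragraph{Strategies and Runs.}
A strategy prescribes a player's choices as a function of the history.
In a {\sc bvass}, the plays consistent with a strategy of Player~0 form a tree.
A node of this tree has one child if a transition is played there, and two children
if a split is played. These trees are the \emph{runs} of the {\sc bvass}, read from
the root downwards.

\paragraph{Ordering.}
We write $\tuple{q,v}\preceq\tuple{q',v'}$ if $q=q'$ and $v\le v'$ componentwise.
By Dickson's Lemma, an upward-closed set $U$ of configurations has a finite set
$\min(U)$ of minimal elements, and every increasing chain of upward-closed sets
stabilizes. Algorithms represent $U$ by $\min(U)$.

\paragraph{Winning Sets.}
A play satisfies $\Safe$ if it is infinite. It satisfies $\Parity$ if it is infinite
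and the largest color that it visits infinitely often is even. B\"uchi and
co-B\"uchi conditions are the cases with colors in $\{1,2\}$ and in $\{0,1\}$.
A play satisfies $\Thin$ if it goes right only finitely often.

For a condition $\phi$, let $\Win(\game,\phi)$ be the set of configurations from
which Player~0 has a strategy whose consistent plays all satisfy $\phi$.
Let $\Pareto(\game,\phi):=\min(\Win(\game,\phi))$.

\paragraph{Properties.}
Let $\Pre(U)$ be the set of configurations from which Player~0 can ensure that a
round is played and ends in $U$.

\begin{lemma}\label{lem:basic}
\begin{enumerate}
\item The winning sets for $\Safe$, $\Parity$ and $\Parity\wedge\Thin$ are
upward-closed.
\item If $U$ is upward-closed then so is $\Pre(U)$, and it is computable from $U$.
\item If $U\subseteq\Pre(U)$ then $U\subseteq\Win(\game,\Safe)$.
\end{enumerate}
\end{lemma}

Proofs that are omitted or sketched in the main text are given in full in the appendix.

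\section{Game Problems}\label{sec:problems}

Fix a condition $\phi$. The \emph{fixed credit problem} asks whether a given
configuration belongs to $\Win(\game,\phi)$. The \emph{unknown credit problem} asks
whether some configuration with a given state does. Computing $\Pareto(\game,\phi)$
solves both. Table~\ref{tab:results} summarizes the results.

\begin{table}
\centering
\begin{tabular}{l|l|l}
 & \ without splits & \ with splits\\ \hline
$\Safe$, unknown credit & \ coNP-complete \cite{CDHR10} & \ undecidable (Thm.~\ref{thm:main})\\
$\Safe$, fixed credit & \ 2EXPTIME-complete \cite{CS14,JLS15}\ & \ Ackermann-complete (Thm.~\ref{thm:ack})\\
$\Parity$, unknown credit & \ coNP-complete \cite{CRR12} & \ undecidable (Thm.~\ref{thm:main})\\
$\Parity$, fixed credit & \ 2EXPTIME-complete \cite{CJLS17} & \ undecidable (Thm.~\ref{thm:main})\\
$\Parity$, frontier & \ computable \cite{AMSS13} & \ not computable (Thm.~\ref{thm:main})\\
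$\Parity\wedge\Thin$, frontier\ & \ computable \cite{AMSS13} & \ computable (Thm.~\ref{thm:thin})
\end{tabular}
\smallskip
\caption{The effect of adding splits to single-sided {\sc vass} games.}
\label{tab:results}
\end{table}

\paragraph{Games without Splits.}
Our starting point is the following result.

\begin{theorem}[{\cite[Theorem 3]{AMSS13}}]\label{thm:amss}
If $\game$ has no splits then $\Pareto(\game,\Parity)$ is computable.
\end{theorem}

The games of \cite{AMSS13} have unit updates and no deadlocks. This makes no
difference. A vector update can be replaced by a path of unit updates, monotone in
each counter, through fresh Player~0 states of color $0$. Deadlocks are removed by
letting Player~0 move to a losing sink.

\paragraph{Undecidability Results.}
The next theorem, proved in Section~\ref{sec:main}, is our main result.

\begin{theorem}\label{thm:main}
The following hold already for {\sc bvass} of dimension $3$ with a single split.
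\begin{enumerate}
\item The unknown credit problem for $\Safe$ is undecidable. In particular,
$\Pareto(\game,\Safe)$ is not computable.
\item The fixed credit problem is undecidable for B\"uchi conditions and for
co-B\"uchi conditions, even if the credit is the zero vector.
\end{enumerate}
\end{theorem}

The reduction is from the halting problem, and there is a matching upper bound.

\begin{theorem}\label{thm:re}
For branching integer games, both credit problems for $\Parity$ are
$\Sigma^0_1$-complete.
\end{theorem}

\paragraph{Computability Results.}
Theorem~\ref{thm:main} leaves out one combination, namely $\Safe$ with a fixed credit.
We use the class of Ackermannian problems from \cite{Sch16}, with primitive recursive
reductions.

\begin{theorem}\label{thm:ack}
The fixed credit problem for $\Safe$ is Ackermann-complete, both for branching
integer games and for {\sc bvass}.
\end{theorem}
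\emph{Proof sketch.} For the upper bound, stop each play when it covers an earlier
configuration. For the lower bound, let a terminating {\sc vass} produce an
Ackermannian credit, and pass that credit to the system of Section~\ref{sec:main}. \qed

\smallskip
Decidability for all parity conditions returns if recurrent branching is restricted,
or if there is only one counter.

\begin{theorem}\label{thm:thin}
Let $\game$ be a branching integer game.
\begin{enumerate}
\item $\Pareto(\game,\Parity\wedge\Thin)$ is computable.
\item If $\game$ has dimension $1$ then $\Pareto(\game,\Parity)$ is computable.
\end{enumerate}
\end{theorem}
\emph{Proof sketch.} For the first item, use induction on the number of right moves.
Once the winning set for the right parts is known, a split becomes a finite choice
of decrements, and Theorem~\ref{thm:amss} applies. The iteration stabilizes by
Dickson's Lemma. In dimension one, the winning thresholds are definable in
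Presburger arithmetic. \qed

\smallskip
Suppose that every split has a target state from which its source cannot be reached
in the control graph. If we make that target the right one, then all plays are thin,
and $\Pareto(\game,\Parity)$ is computable. By Theorem~\ref{thm:main}, a single split
without this property can already cause undecidability.

\section{Simulating Zero Tests by Splitting (Proof of Theorem~\ref{thm:main})}
\label{sec:main}

\paragraph{Collatz Programs.}
A \emph{Collatz program} consists of a modulus $m\ge1$ and of numbers
$a_r,c_r\in\nat$ for $0\le r<m$. It defines the function
\[
f(mk+r):=a_rk+c_r\qquad(k\in\nat,\ 0\le r<m).
\]
We require each residue $r$ to be either \emph{halting}, meaning $a_r=c_r=0$, or
\emph{increasing}, meaning $a_r\ge m$ and $c_r>r$. Thus $f(n)=0$ if $n$ has a halting
residue, and $f(n)>n$ otherwise. We say that $f$ \emph{halts} if the sequence
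$0,f(0),f^2(0),\dots$ contains a number with a halting residue. The first such number
is the \emph{height} of $f$. The next lemma is a variant of Minsky's encoding of two
counters in one register \cite{Min67}.

\begin{lemma}\label{lem:collatz}
From a two-counter machine $K$ with $\ell$ states one can construct, in polynomial
time, a Collatz program $f$ that halts iff $K$ halts from zero counters.
If $K$ halts after $t$ steps then the height of $f$ is less than $\ell\cdot15^t$.
\end{lemma}

\paragraph{The System.}
Given $f$, we build a {\sc bvass} $\Bf$ with counters $(x,y,z)$. The counter $x$ holds
the argument of $f$, the counter $y$ holds a budget, and $z$ is used for transfers.
The states are $\qtop$, $\qback$, $\qout$, $\qdbl$, and $\qmul_r$ for $0\le r<m$.
The rules are given in Table~\ref{tab:system}.

\begin{table}
\centering
\begin{tabular}{l|l|l|l}
state $q$\ & \ weights $w_q$\ & \ update of the self-loop\ & \ rules that leave $q$\\ \hline
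$\qtop$ & \ $(12,2,3)$ & \ none & \ to each $\qmul_r$, update $(-r,\ 6r-3c_r,\ 2c_r)$\\
$\qmul_r$ & \ $(12,2,3)$ & \ $(-m,\ 6m-3a_r,\ 2a_r)$ & \ to $\qback$, update $0$\\
$\qback$ & \ $(6,2,3)$ & \ $(1,\ 0,\ -2)$ & \ to $\qout$, update $0$\\
$\qout$ & \ $(6,2,2)$ & \ $(0,\ -1,\ 1)$ & \ to $\qdbl$, update $0$\\
$\qdbl$ & \ $(6,1,2)$ & \ $(0,\ 2,\ -1)$ & \ the split $\tuple{\qdbl,\qtop,\qback}$
\end{tabular}
\smallskip
\caption{The {\sc bvass} $\Bf$. The weights are used only in the analysis.}
\label{tab:system}
\end{table}

The intended behavior is as follows. In $\qtop$ and $\qmul_r$, Player~0 empties $x$
and stores $2f(x)$ in $z$. In $\qback$ she moves the result to $x$. In $\qout$ and
$\qdbl$ she doubles the budget. She then splits. The left part continues the
computation, and the right part starts it again from $0$.

\paragraph{Potential.}
The \emph{potential} of a configuration is the scalar product
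$\Phi(\tuple{q,v}):=w_q\cdot v\in\nat$.

\begin{lemma}\label{lem:potential}
Consider a move from a configuration $\gamma$ with vector $(x,y,z)$.
\begin{enumerate}
\item The self-loops and the transitions leaving $\qtop$ preserve the potential.
\item Leaving $\qmul_r$ lowers the potential by $6x$, leaving $\qback$ lowers it by $z$,
and leaving $\qout$ lowers it by $y$.
\item If $\gamma$ is split into $\gamma_1=\tuple{\qtop,(x_1,y_1,z_1)}$ and
$\gamma_2=\tuple{\qback,(x_2,y_2,z_2)}$, then
\[
\Phi(\gamma_1)+\Phi(\gamma_2)=2\Phi(\gamma)-6x_2-z .
\]
\end{enumerate}
\end{lemma}
\begin{proof}
In item 1, the source and the target have the same weights, and the update is
orthogonal to them. In item 2, the update is $0$ and exactly one weight drops, by
$6$, $1$ and $1$ respectively. In item 3, the left-hand side equals
$12x_1+6x_2+2y+3z$, while $2\Phi(\gamma)=12x+2y+4z$. \qed
\end{proof}

\paragraph{From Halting to Winning.}
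We say that $\gamma$ \emph{yields} $(\gamma_1,\gamma_2)$ if a finite sequence of
transitions leads from $\gamma$ to a configuration that can be split into the left
part $\gamma_1$ and the right part $\gamma_2$.

\begin{lemma}\label{lem:complete}
Suppose that $f$ halts with height $H=f^h(0)$, where $h$ is minimal, and let $N\ge9H$.
For $0\le i\le h$, put $n_i:=f^i(0)$ and
\[
\gamma_i:=\tuple{\qtop,(n_i,\,N-6n_i,\,0)},\qquad \rho:=\tuple{\qback,(0,N,0)} .
\]
Then $\rho$ yields $(\gamma_0,\rho)$, and $\gamma_i$ yields $(\gamma_{i+1},\rho)$ for
all $i$, with indices taken modulo $h+1$. In particular, $\rho\in\Win(\Bf,\Safe)$.
\end{lemma}
\begin{proof}
We have $n_0<n_1<\dots<n_h=H$ and $f(n_h)=0=n_0$. Let $n_i=mk+r$, and let
$n':=f(n_i)\le H$. From $\gamma_i$, Player~0 moves to $\qmul_r$ and takes its loop
$k$ times. During these steps $0\le x\le H$ and $0\le z\le2H$, and the potential
$12x+2y+3z$ stays equal to $2N$. Hence $2y\ge2N-18H\ge0$, so the steps are legal.
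They end with the vector $(0,N-3n',2n')$.

She then exhausts the loops at $\qback$, $\qout$ and $\qdbl$ in turn. This gives
successively
\[
(n',\,N-3n',\,0),\qquad(n',\,0,\,N-3n'),\qquad(n',\,2N-6n',\,0).
\]
The last vector is $(n',N-6n',0)+(0,N,0)$, so $\gamma_i$ yields $(\gamma_{i+1},\rho)$.
The same three loops, with $n'=0$, show that $\rho$ yields $(\gamma_0,\rho)$.
By repeating these moves she keeps every play going forever. \qed
\end{proof}

\paragraph{From Winning to Halting.}
The converse holds from every configuration, including those that no faithful
simulation would reach.

\begin{lemma}\label{lem:sound}
If $\gamma\in\Win(\Bf,\Safe)$ then $f$ halts, and its height is at most
$\Phi(\gamma)/12$.
\end{lemma}
\begin{proof}
Let Player~1 choose, at every split, the part with the smaller potential, going left
in case of a tie. Against a winning strategy of Player~0 this produces an infinite
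play from $\gamma$. By Lemma~\ref{lem:potential}, the potential never increases along
this play. It is a natural number, so on some suffix it has a constant value
$P\le\Phi(\gamma)$.

Every self-loop decreases some counter, so it cannot be repeated forever. Every other
cycle of the control graph passes through the split. Hence the suffix contains
infinitely many splits. At each of them both parts have potential at least $P$,
because the smaller potential is $P$. By item 3 of Lemma~\ref{lem:potential}, this
forces $x_2=0$, $z=0$ and $\Phi(\gamma_1)=\Phi(\gamma_2)$. So Player~1 goes left.
The play enters $\qtop$ with $z=0$ and with the whole value of $x$.

Consider such a visit to $\qtop$, with $x=n$. Player~0 moves to some $\qmul_r$ and takes
its loop some number $k$ of times. She leaves $\qmul_r$ without losing potential, so
$x=0$ at that moment. Therefore $n=mk+r$ and $z=2(a_rk+c_r)=2f(n)$. She also leaves
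$\qback$ without losing potential, so at that moment $z=0$, and hence $x=f(n)$.
The counter $x$ does not change in $\qout$ or $\qdbl$. Thus the next visit to $\qtop$
has $x=f(n)$.

The values of $x$ at these visits therefore form an infinite sequence
$n,f(n),f^2(n),\dots$, and all of them are at most $P/12$. Since $f$ increases every
number whose residue is not halting, halting residues occur infinitely often in this
sequence. After one occurrence the sequence continues with $0,f(0),f^2(0),\dots$, and
it later meets another one. So $f$ halts, with height at most $P/12$. \qed
\end{proof}

\paragraph{Completing the Proof.}
By Lemmas~\ref{lem:complete} and~\ref{lem:sound}, some configuration with state $\qback$
is winning for $\Safe$ iff $f$ halts. Together with Lemma~\ref{lem:collatz}, this proves
item 1 of Theorem~\ref{thm:main}.

For item 2, add a state $\qinit$ with a self-loop of update $(0,1,0)$ and with a
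transition of update $0$ to $\qback$. Give $\qinit$ the color $1$. Give all other states
the color $2$ for a B\"uchi condition, or the color $0$ for a co-B\"uchi condition.
In both cases a play is winning iff it is infinite and leaves $\qinit$.
So $\tuple{\qinit,0}$ is winning iff $\tuple{\qback,(0,N,0)}\in\Win(\Bf,\Safe)$ for some
$N$, that is, iff $f$ halts. \qed

\section{Applications to Other Problems}

\subsection{Two-variable logic on infinite data trees}

A \emph{data tree} is a rooted tree in which every node has finitely many ancestors,
one label from a finite alphabet, and one datum from an infinite set. The logic
$\fotwo$ is first-order logic with equality and with only two variables. It has a unary
predicate for each label, the strict ancestor relation $<$, the child relation $+1$,
and the relation $\sim$ that compares data for equality. We do not need an order on
siblings.

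Satisfiability is decidable on finite and on infinite data words \cite{BDMSS11}.
On finite data trees it is decidable without $<$ \cite{BMSS09}. With $<$, and with the
corresponding relations on siblings, it is equivalent to reachability in an extension
of {\sc bvass} \cite{JSD16}.

\begin{theorem}\label{thm:fo}
Satisfiability of $\fotwo$ on infinite data trees is undecidable. This holds both for
arbitrary trees and for trees in which every node has at most two children.
\end{theorem}
\emph{Proof sketch.} As in \cite{BMSS09}, nodes are labeled by rules, and data match
each decrement with its own increment at an ancestor. The sentence says that some node
has state $\qback$ and that every rule has the required children. The finitely many
ancestors of that node supply the unknown initial credit. \qed

\subsection{Linear logic with fixed points}

The logic $\mu$MALL \cite{Bae12} extends multiplicative additive linear logic by
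least and greatest fixed points, which are dual to each other. We consider its
propositional version with atoms. In the presence of cut, its rules for fixed points
amount to
\[
\text{(U)}\quad \nu X.F(X)\vdash F(\nu X.F(X)),
\qquad\qquad
\text{(C)}\quad\frac{A\vdash F(A)}{A\vdash\nu X.F(X)} .
\]
The multiplicative fragment $\mu$MLL has no additive connectives anywhere in a proof.
In particular, they may not occur in the invariant $A$ of rule (C).
\emph{Affine} $\mu$MALL is $\mu$MALL with unrestricted weakening.

The undecidability proofs of \cite{LMSS92,DDS22} use the additive conjunction to copy
the counters into a branch that checks a zero test. The tensor can only split the
counters, but by Theorem~\ref{thm:main} that is enough.

\begin{theorem}\label{thm:ll}
From a Collatz program $f$ one can compute a multiplicative sequent that is provable in
$\mu$MLL if $f$ halts, and is not provable in affine $\mu$MALL otherwise.
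Hence provability is undecidable in $\mu$MLL, in affine $\mu$MALL, and in every system
between them.
\end{theorem}
\emph{Proof sketch.} States and counters become atoms. The hypothesis of the sequent
provides an unlimited supply of the transitions of $\Bf$. Its conclusion is
\[
\nu X.\,\nu Y.\ \qdbl\otimes(\qtop\multimap Y)\otimes(\qback\multimap X).
\]
If $f$ halts, the configurations of Lemma~\ref{lem:complete} provide the invariants.
Conversely, a proof can be evaluated in a phase model built from the transitions of
$\Bf$, and this gives a winning strategy. \qed

\section{Conclusion and Outlook}

Copying and splitting have opposite effects on vector addition systems. Copying makes
reachability undecidable and keeps parity conditions decidable. Splitting keeps
reachability decidable and, as we have shown, makes even the simplest liveness
conditions undecidable. The cause is a split whose two parts both return to it. Without
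such splits, the algorithm of \cite{AMSS13} can be iterated to compute the Pareto frontier.

We leave two questions open. The first is decidability in dimension two. Our simulation
needs a third counter to transfer the other two, and the argument for dimension one
needs winning sets that are thresholds. The second is the complexity of games with the
condition $\Parity\wedge\Thin$. They are Tower-hard by \cite{LS15}, and we have only
shown that they are decidable.

\newpage
\section*{Appendix}

\subsection*{Proof of Lemma~\ref{lem:basic}}

For item 1, let $v\le v'$. From $\tuple{q,v'}$, Player~0 imitates a winning strategy from
$\tuple{q,v}$, adding her surplus to the left part of each split. Player~1 gains no new
moves, since his transitions have update $0$. Every resulting play has the same states,
and the same left and right moves, as a play of the original strategy.

For item 2, write $U(q):=\{v\mid\tuple{q,v}\in U\}$. Let $q\in Q_0$. A transition
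$\tuple{q,u,q'}$ contributes to $\Pre(U)(q)$ the upward closure of the vectors
$\max(b-u,0)$, for $b$ minimal in $U(q')$. A split $\tuple{q,q_1,q_2}$ contributes the
upward closure of the vectors $b_1+b_2$, for $b_i$ minimal in $U(q_i)$. If $q\in Q_1$,
then $\Pre(U)(q)$ is the intersection of the sets $U(q')$ over the successors $q'$ of $q$.
All these sets are upward-closed and computable.

For item 3, Player~0 keeps the play in $U$ forever. \qed

\subsection*{Proof of Lemma~\ref{lem:collatz}}

Number the states of $K$ by $0,\dots,\ell-1$, with initial state $0$. Each non-halting
state either increments a counter, or tests a counter and decrements it if it is nonzero.
Suppose that after $t$ steps $K$ is in state $s$ with counter values $i,j$. We encode this by
\[
n=\ell(e-1)+s,\qquad\text{where } e=2^i3^j5^t .
\]
The initial configuration has code $0$.

Let $m:=6\ell$, and write each residue as $r=\ell(g-1)+s$ with $1\le g\le6$ and
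$0\le s<\ell$. If $n=mk+r$, then $n$ has state $s$ and $e=6k+g$. So the first counter is
nonzero iff $2\mid g$, and the second is nonzero iff $3\mid g$.

If $s$ is the halting state, put $a_r=c_r=0$. Otherwise $s$ and $g$ determine the next
state $s'$ and the factor $\lambda$ by which $e$ must be multiplied. This factor is $10$
or $15$ for an increment, $5/2$ or $5/3$ for a decrement, and $5$ for a test that finds
zero. In each case $6\lambda$ and $\lambda g$ are integers, and $\lambda>1$. Put
\[
a_r:=\lambda m,\qquad c_r:=\ell(\lambda g-1)+s' .
\]
Then $a_rk+c_r=\ell(\lambda e-1)+s'$ is the code of the next configuration. Moreover
$a_r\ge m$, and $c_r\ge\ell g>r$ because $\lambda g\ge g+1$. So $r$ is increasing.
After $t$ steps we have $e\le15^t$, and hence $n<\ell\cdot15^t$. \qed

\subsection*{Proof of Theorem~\ref{thm:re}}

Hardness was shown in Section~\ref{sec:main}; note that $\Safe$ is $\Parity$ with all
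colors equal to $0$. For the upper bound, let $C_i$ be the set of configurations of
color $i$, and define
\begin{align*}
g_0(X_0,\dots,X_k)&:=\textstyle\bigcup_{i}\,(C_i\cap\Pre(X_i)),\\
g_{i+1}(X_{i+1},\dots,X_k)&:=\sigma_iX_i.\ g_i(X_i,\dots,X_k),
\end{align*}
where $\sigma_i$ is the greatest fixed point for even $i$ and the least one for odd $i$.
As in every parity game, finite or not, $\Win(\game,\Parity)=g_{k+1}$ \cite{EJ91,Wal02}.
Upward-closed sets are closed under arbitrary unions and intersections. By
Lemma~\ref{lem:basic} and transfinite iteration, every $g_i$ therefore maps upward-closed
arguments to an upward-closed value.

We show by induction on $i$ that the relation $V\subseteq g_i(\bar U)$, on upward-closed
sets $V$ and tuples $\bar U$ of such sets, is recursively enumerable. For $i=0$ it is
decidable by Lemma~\ref{lem:basic}.

If $i$ is even, then $V\subseteq g_{i+1}(\bar U)$ iff there is an upward-closed
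$V'\supseteq V$ with $V'\subseteq g_i(V',\bar U)$.

If $i$ is odd, the iteration from $\emptyset$ stabilizes after finitely many steps.
So $V\subseteq g_{i+1}(\bar U)$ iff there are upward-closed sets $V_0=\emptyset,V_1,\dots,V_l$
with $V\subseteq V_l$ and $V_{j+1}\subseteq g_i(V_j,\bar U)$ for all $j<l$.

In both cases the witnesses can be enumerated. Thus the set of winning configurations is
recursively enumerable, uniformly in $\game$. \qed

\subsection*{Proof of Theorem~\ref{thm:ack}}

\paragraph{Upper bound.}
Consider the \emph{stopped game}, in which Player~0 wins as soon as the current
configuration is $\succeq$ an earlier one of the same play, and loses if she has no move.
By Dickson's Lemma all its plays are finite. A winning strategy for $\Safe$ also wins the
stopped game.

Conversely, fix a winning strategy for the stopped game. Let $U$ be the upward closure of
the configurations that occur at non-final positions of consistent plays. Configurations
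at final positions cover earlier ones, so they also belong to $U$. Hence the configurations
at non-final positions belong to $\Pre(U)$. By Lemma~\ref{lem:basic}, we get
$U\subseteq\Pre(U)$, and so Player~0 wins $\Safe$.

In each round, a counter grows by at most the largest update of $\game$. By \cite{FFSS11},
a sequence in $Q\times\nat^d$ that grows at this rate and has no increasing pair has at
most Ackermannian length in the size of the input. From a configuration with entries at
most $n$ there are at most $|T|+|S|(n+1)^d$ moves. So the stopped game can be solved by
exhaustive search in Ackermannian time.

\paragraph{Lower bound.}
Let $A_1(n):=2n$ and $A_{i+1}(n):=A_i^n(1)$. A language $L$ is Ackermannian if it can be
decided in time $A_k(k)$, where $k$ is a primitive recursive function of the input length
\cite{Sch16}. Given a word $w$, construct a two-counter machine that runs this decision
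procedure on $w$, halts if it accepts, and loops otherwise. Let $f$ be the corresponding
program from Lemma~\ref{lem:collatz}. Both simulations have elementary overhead, which can
be absorbed by increasing $k$. So we can compute $f$ and $k$ primitive recursively from $w$,
such that:
\begin{itemize}
\item if $w\in L$ then $f$ halts, and its height $H$ satisfies $9H\le A_k(k)$;
\item if $w\notin L$ then $f$ does not halt.
\end{itemize}

We generate the credit by a weak computation in the style of \cite{MM81}. Take fresh
counters $t_1,\dots,t_k$ and the following {\sc vass} programs, where \textbf{loop} repeats
its body a number of times chosen by Player~0:
\begin{align*}
P_1:&\quad \textbf{loop}\,\{y\,{-}{=}\,1;\ t_1\,{+}{=}\,1\};\quad
\textbf{loop}\,\{t_1\,{-}{=}\,1;\ y\,{+}{=}\,2\}\\
P_{i+1}:&\quad \textbf{loop}\,\{y\,{-}{=}\,1;\ t_{i+1}\,{+}{=}\,1\};\quad y\,{+}{=}\,1;\quad
\textbf{loop}\,\{t_{i+1}\,{-}{=}\,1;\ P_i\}
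\end{align*}
By induction on $i$, the program $P_i$ has no infinite execution. Here we use that $P_i$
does not modify $t_{i+1}$. Also by induction, from $y=n$ and $t_1=\dots=t_i=0$, it has an
execution that ends with $y=A_i(n)$ and $t_1=\dots=t_i=0$.

Let $\game$ be the {\sc bvass} that runs $P_k$ and then enters $\Bf$ at $\qback$. Start it
with $y=k$ and all other counters zero. If $w\in L$ then Player~0 wins $\Safe$ by
Lemma~\ref{lem:complete}. If she wins $\Safe$, then she eventually enters $\Bf$ in a winning
configuration. The counters $t_i$ have no influence on $\Bf$, so $f$ halts by
Lemma~\ref{lem:sound}, and $w\in L$. \qed

\subsection*{Proof of Theorem~\ref{thm:thin}}

\paragraph{Item 1.}
For an upward-closed set $U$, let $\game_U$ be the game without splits that is obtained as
follows. Each split $\tuple{q,q_1,q_2}$ is replaced by the transitions $\tuple{q,-u,q_1}$,
for all $u$ with $\tuple{q_2,u}\in\min(U)$. Let $F(U):=\Win(\game_U,\Parity)$. This set is
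computable by Theorem~\ref{thm:amss}.

The map $F$ is monotone. Indeed, if $U\subseteq U'$ then every minimal element of $U$ lies
above a minimal element of $U'$, so Player~0 can imitate a strategy for $\game_U$ in
$\game_{U'}$ with a surplus. Hence the sets $U_0:=\emptyset$ and $U_{j+1}:=F(U_j)$ form an
increasing chain. It stabilizes at a set $U_*=F(U_*)$, which we can compute.
We claim that $U_*=\Win(\game,\Parity\wedge\Thin)$.

First, by induction on $j$, Player~0 wins $\Parity\wedge\Thin$ from $U_j$. From $U_{j+1}$ she
follows a winning strategy for $\game_{U_j}$. When it prescribes a new transition
$\tuple{q,-u,q_1}$ at the vector $v$, she plays the corresponding split with the parts $v-u$
and $u$. If Player~1 never goes right, the play is thin and satisfies $\Parity$. If he goes
right, the play enters $U_j$, and she continues by the induction hypothesis.

Conversely, suppose that a strategy $\sigma$ wins $\Parity\wedge\Thin$ from a configuration
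outside $U_*$. Let $\pi$ be a finite history consistent with $\sigma$ that ends in some
$\gamma\notin U_*$. We show that $\pi$ has a consistent proper extension that ends with a
right move to a configuration outside $U_*$.

Assume not. Then every split that $\sigma$ proposes after $\pi$ has its right part
$\tuple{q_2,v_2}$ in $U_*$. In $\game_{U_*}$, starting from $\gamma$, let Player~0 imitate
$\sigma$ against an opponent who always goes left. She replaces each such split by
$\tuple{q,-u,q_1}$, for some $u\le v_2$ with $\tuple{q_2,u}\in\min(U_*)$. Her actual vector is
always at least the imitated one, so all her moves are legal. The resulting play has the same
states as a suffix of a play consistent with $\sigma$, so it satisfies $\Parity$.
Thus $\gamma\in F(U_*)=U_*$, a contradiction.

Repeating the extension gives a play that is consistent with $\sigma$ and goes right infinitely
often. This contradicts the choice of $\sigma$, and the claim follows.

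\paragraph{Item 2.}
In dimension one, an upward-closed set is given by a vector of thresholds in
$(\nat\cup\{\infty\})^Q$. Encode $\infty$ by an additional flag. Inclusion of such sets is
definable in Presburger arithmetic. So is the graph of the function $g_0$ from the proof of
Theorem~\ref{thm:re}, by the description of $\Pre$ in the proof of Lemma~\ref{lem:basic}.

The value $g_{i+1}(\bar U)$ is the least, or the greatest, upward-closed $V$ with
$V=g_i(V,\bar U)$. This is a first-order condition on threshold vectors. By induction, the
graph of every $g_i$ is effectively definable. So the thresholds of
$g_{k+1}=\Win(\game,\Parity)$ can be computed by a decision procedure for Presburger
arithmetic. \qed

\subsection*{Proof of Theorem~\ref{thm:fo}}

Replace the updates of $\Bf$ by paths of unit updates, as after Theorem~\ref{thm:amss}.
This does not change the winning configurations at the original states. As labels, use the
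transitions, the split, and three further labels $\mathit{cr}_1,\mathit{cr}_2,\mathit{cr}_3$
for the initial credit. We use the following disjunctions of labels, where $\xi$ and $\eta$
are the two variables.
\begin{itemize}
\item $\mathit{at}_q(\xi)$: the label is a rule with source $q$.
\item $\mathit{inc}_i(\xi)$: the label is $\mathit{cr}_i$ or a transition that increments
counter $i$.
\item $\mathit{dec}_i(\xi)$: the label is a transition that decrements counter $i$.
\end{itemize}
Let $\varphi_f$ be the conjunction of the following sentences. In (2), $t$ ranges over all
rules and $q$ over the one or two target states of $t$. In (3) and (4), $i$ ranges over the
counters.
\begin{align}
&\exists\xi.\ \mathit{at}_{\qback}(\xi)\tag{1}\\
&\forall\xi.\ t(\xi)\to\exists\eta.\ (\eta=\xi+1\wedge\mathit{at}_q(\eta))\tag{2}\\
&\forall\xi.\ \mathit{dec}_i(\xi)\to\exists\eta.\ (\eta<\xi\wedge\eta\sim\xi\wedge\mathit{inc}_i(\eta))\tag{3}\\
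&\forall\xi\,\forall\eta.\ \mathit{dec}_i(\xi)\wedge\mathit{dec}_i(\eta)\wedge\xi\sim\eta\to\xi=\eta\tag{4}
\end{align}
We show that $\varphi_f$ has a model with at most two children per node if $f$ halts, and that
it has no model at all otherwise.

Suppose that $f$ halts. Take the run of a winning strategy from $\tuple{\qback,(0,N,0)}$, and
label each node by the rule played there. Above the root, add a path of $N$ nodes labeled
$\mathit{cr}_2$. Give all incrementing nodes distinct data.

Going down the tree, maintain for each counter a set of data whose size is the value of that
counter. An increment adds its own datum to the set. A decrement removes one element from the
set and takes it as its datum. A split partitions the sets according to the two parts. All other
nodes get arbitrary data. Then (1), (2) and (3) hold. A datum is passed to at most one child and
disappears when it is used, so (4) holds too.

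Conversely, take any model of $\varphi_f$. For a node $p$ labeled by a rule, let $q_p$ be the
source of the rule. Let $v_p(i)$ be the number of $\mathit{dec}_i$-nodes in the subtree of $p$,
including $p$, whose datum occurs at an $\mathit{inc}_i$-node strictly above $p$. By (4), this
number is at most the number of ancestors of $p$, so it is finite.

Let $p$ be labeled by a transition with update $u$, and let $p'$ be a child given by (2).
We compare $v_{p'}(i)$ with $v_p(i)$.
\begin{itemize}
\item If $u(i)=0$, every node counted by $v_{p'}(i)$ is counted by $v_p(i)$.
\item If $u(i)=1$, the only possible exception is a node with the same datum as $p$. By (4) there
is at most one.
\item If $u(i)=-1$, there is no exception. In addition, by (3), $p$ itself is counted by $v_p(i)$
but not by $v_{p'}(i)$.
\end{itemize}
Hence $v_p+u\ge v_{p'}\ge0$.

Now let $p$ be labeled by the split. The children $p_1,p_2$ given by (2) are distinct, because
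$\qtop\ne\qback$. Their subtrees are disjoint, so $v_{p_1}+v_{p_2}\le v_p$.

Let $U$ be the upward closure of all the configurations $\tuple{q_p,v_p}$. We have shown that
these configurations belong to $\Pre(U)$. By Lemma~\ref{lem:basic}, $U\subseteq\Pre(U)$, and all
of $U$ is winning for $\Safe$. By (1), $U$ contains a configuration with state $\qback$.
So $f$ halts by Lemma~\ref{lem:sound}. \qed

\subsection*{Proof of Theorem~\ref{thm:ll}}

\paragraph{The sequent.}
The atoms are $x,y,z$, the states of $\Bf$, and $\qinit$. A \emph{marking} is a finite multiset of
atoms, written additively. We identify a nonempty marking with the tensor of its atoms.

Each transition $\tuple{q,u,q'}$ of $\Bf$ gives a Petri net rule $q+u^-\to q'+u^+$, where $u^-$
and $u^+$ are the negative and positive parts of $u$. We add the rules $\qinit\to\qinit+y$ and
$\qinit\to\qback$. Let $\to^*$ denote reachability in this net. Define
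\begin{gather*}
\Theta:=\textstyle\bigotimes_{\alpha\to\beta}\ \nu Z.\,\big((\alpha\multimap\beta)\otimes Z\big),\qquad
\Xi:=\nu Z.\,(\Theta\otimes Z\otimes Z),\qquad E:=\Theta\otimes\Xi,\\
F(Y,X):=\qdbl\otimes(\qtop\multimap Y)\otimes(\qback\multimap X),\qquad
L:=\nu X.\,\nu Y.\,F(Y,X),
\end{gather*}
where the tensor in $\Theta$ ranges over the rules of the net. The sequent is
$E\otimes\qinit\vdash L$.

\paragraph{If $f$ halts, the sequent is provable in $\mu$MLL.}
By (U), we have $E\vdash(\alpha\multimap\beta)\otimes E$ for every rule $\alpha\to\beta$.
Hence $M\to^*M'$ implies $E\otimes M\vdash E\otimes M'$. Unfolding $\Xi$ gives $E\vdash E\otimes E$.

For a configuration $\gamma=\tuple{q,v}$, put $[\gamma]:=E\otimes(q+v)$. If $\gamma$ yields
$(\gamma_1,\gamma_2)$, then the two facts above give $[\gamma]\vdash F([\gamma_1],[\gamma_2])$.

Take $\rho,\gamma_0,\dots,\gamma_h$ from Lemma~\ref{lem:complete}, and let $J(Y):=F(Y,[\rho])$.
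From $A\vdash B$ one derives $J(A)\vdash J(B)$ by multiplicative rules; we call this monotonicity.
Lemma~\ref{lem:complete} gives
\[
[\rho]\vdash J([\gamma_0])\qquad\text{and}\qquad[\gamma_0]\vdash J^{h+1}([\gamma_0]).
\]
Let $V:=\nu Y.J^{h+1}(Y)$ and $W:=\nu Y.J(Y)$. By (C), we have $[\gamma_0]\vdash V$.

Next we show $V\vdash W$. By (U), $V\vdash J^{h+1}(V)$. By monotonicity,
$J(V)\vdash J^{h+1}(J(V))$, so (C) gives $J(V)\vdash V$. Repeated use of monotonicity now gives
$J^{h+1}(V)\vdash J(V)$. Hence $V\vdash J(V)$, and (C) gives $V\vdash W$.

Similarly, (U) and monotonicity give $J(W)\vdash J(J(W))$, so $J(W)\vdash W$ by (C). Altogether,
\[
[\rho]\ \vdash\ J([\gamma_0])\ \vdash\ J(W)\ \vdash\ W=\nu Y.F(Y,[\rho]).
\]
One more use of (C) gives $[\rho]\vdash L$. Finally, $E\otimes\qinit\vdash[\rho]$ by the rules for
$\qinit$. All formulas in this proof are multiplicative, and weakening was not used.

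\paragraph{Phase semantics.}
We recall the facts that we need \cite{Gir87,Laf97,DJS22}. Let $\mathcal P$ be a commutative monoid
and let $\bot\subseteq\mathcal P$. For $X\subseteq\mathcal P$, put
$X^\bot:=\{p\mid pX\subseteq\bot\}$. Sets of this form are called \emph{facts}. They form a complete
lattice, and $X^{\bot\bot}$ is the least fact that contains $X$. Formulas denote facts, with
\[
\sem{A\otimes B}=(\sem A\,\sem B)^{\bot\bot},\qquad
\sem{A\multimap B}=\{p\mid p\,\sem A\subseteq\sem B\},
\]
and $\nu$ denotes the greatest fixed point. Moreover,
$(X^{\bot\bot}Y^{\bot\bot})^{\bot\bot}=(XY)^{\bot\bot}$.

If $A\vdash B$ is provable in $\mu$MALL then $\sem A\subseteq\sem B$; the rules (U) and (C) are sound
by the Knaster--Tarski theorem. If $\bot$ is an ideal of $\mathcal P$, then every fact is an ideal,
and weakening is sound as well.

\paragraph{If the sequent is provable in affine $\mu$MALL, then $f$ halts.}
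We adapt the Petri net models of \cite{EW90} to classical affine logic. Let $\mathcal M$ be the set
of markings. Call $D\subseteq\mathcal M$ \emph{closed} if it is upward-closed and contains every
marking that can reach $D$. The least closed superset of $X$ is
\[
\cl(X)=\{M\mid M\to^*M'\ge M''\text{ for some }M'\in\mathcal M,\ M''\in X\}.
\]
If $D$ is closed, then so is $D-M:=\{M'\mid M'+M\in D\}$.

Let $\mathcal P$ consist of the markings, one element $k_D$ for every closed set $D$, and an element
$\infty$. The product of two markings is their sum, the product of $M$ and $k_D$ is $k_{D-M}$, and all
other products are $\infty$. This is a commutative monoid, and $\bot:=\{k_{\mathcal M},\infty\}$ is an
ideal. Note that $M\cdot k_D\in\bot$ iff $M\in D$. Therefore, for closed $D$, the set
\[
\widehat D:=D\cup(\mathcal P\setminus\mathcal M)=\{k_D\}^\bot
\]
is a fact. Also $\{M\}^\bot=\{k_D\mid M\in D\}\cup\{\infty\}$, and so
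$\{M\}^{\bot\bot}=\widehat{\cl(\{M\})}$.

Interpret each atom $a$ by $\{a\}^{\bot\bot}$. Then each nonempty marking $M$ denotes
$\{M\}^{\bot\bot}$. For a rule $\alpha\to\beta$ we have $\alpha\in\cl(\{\beta\})$, so
$\sem\alpha\subseteq\sem\beta$. Thus $\sem{\alpha\multimap\beta}$ contains the unit, and being an
ideal, it equals $\mathcal P$. It follows that $\Theta$, $\Xi$ and $E$ all denote $\mathcal P$.
By soundness, $\qinit$ belongs to the upward-closed set $\Gamma:=\sem L\cap\mathcal M$.

Unfolding both fixed points gives $\sem L=\sem{F(L,L)}$. Let
\[
D:=\cl\big(\{\qdbl+M_1+M_2\mid \qtop+M_1\in\Gamma,\ \qback+M_2\in\Gamma\}\big).
\]
A product is a marking only if all its factors are markings. Hence
$\sem{\qdbl}\,\sem{\qtop\multimap L}\,\sem{\qback\multimap L}\subseteq\widehat D$.
Since $\widehat D$ is a fact, we get $\sem L\subseteq\widehat D$, and so $\Gamma\subseteq D$.

Call $\qinit$ and the states of $\Bf$ \emph{control atoms}. Every rule preserves the number of control
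atoms. Let $M\in\Gamma$ contain exactly one of them. Since $M\in D$, there are vectors
$v',v_1,v_2\in\nat^3$ with
\[
M\to^*\qdbl+v',\qquad v_1+v_2\le v',\qquad \qtop+v_1\in\Gamma,\qquad \qback+v_2\in\Gamma .
\]
Put $U:=\{\tuple{q,v}\mid q\text{ is a state of }\Bf\text{ and }q+v\in\Gamma\}$. Taking $M=\qinit$
shows that $U$ is nonempty. Taking $M=q+v$, and using that $U$ is upward-closed, shows that every
configuration of $U$ yields a pair of configurations of $U$. So Player~0 wins $\Safe$ from $U$, and
$f$ halts by Lemma~\ref{lem:sound}. \qed

\end{document}
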